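# Phase Transitions in a Lattice System based on $p$-adic numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terasawa and Nojiri found behavior resembling phase transitions for one $p$-adic variable with the real Hamiltonian $|q|_p^2$, and asked whether a lattice of such variables can have a second order transition. We put their Hamiltonian on every edge of $\mathbb Z^d$, $d\ge2$, and prove that true transitions occur. For every prime $p$, the digits of the field order one at a time, at the inverse temperatures $p^{2j}\beta_c$, $j\in\mathbb Z$. For large $p$ these transitions are of first order, and we determine $\beta_c$ asymptotically. For $p=2$ on the square lattice they are of second order: there is no latent heat, and the susceptibility and the correlation length diverge.

## I. Introduction

Besides the real numbers, the rationals have one completion $\mathbb Q_p$ for each prime $p$; see [2] for a review. Its elements are series
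$$x=\sum_j a_j(x)p^j,\qquad a_j(x)\in\{0,\dots,p-1\},$$
with finitely many non-zero digits of negative index. The order $v(x)$ is the index of the first non-zero digit, and $|x|_p=p^{-v(x)}$. Thus $|x-y|_p$ is determined by the first place where the digits of $x$ and $y$ differ. We write $\mathbb Z_p=\{x:v(x)\ge0\}$.

Terasawa and Nojiri [1] studied the partition function
$$Z_p(\beta)=\int_{\mathbb Q_p}e^{-\beta|q|_p^2}\,dq$$
and observed steep changes of the energy near $\beta=p^{2j}\ln p/(1-p^{-2})$. These resemble first order transitions. They are only crossovers, however, since $Z_p$ is holomorphic for $\operatorname{Re}\beta>0$ and positive on the real axis. The same authors suggested placing $p$-adic variables on a lattice, where a second order transition might lead to a $p$-adic field theory.

Other $p$-adic statistical systems are of a different kind. They involve charges in $\mathbb Q_p$ [3], probabilities with $p$-adic values [4], or real fields on a $p$-adic space [5]. For ordinary spins, Kotecký and Shlosman [6] proved the first order transition of the Potts model with many states. Van Enter and Shlosman [7] pointed out that specially chosen nested wells can give infinitely many such transitions, and Biskup and Kotecký [8] obtained phase coexistence for real gradient fields. Second order behavior is known for sufficiently weak finite-range perturbations of the planar Ising model [9,10]. Those results do not cover the system below, which has infinitely many coupled digits at each site and no adjustable small parameter when $p=2$.

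In the next section we prepare a representation of the integral over the field. In Section III we define the model and state the results. Section IV treats general and large $p$, and Section V treats $p=2$. The last section contains a summary and the questions left open.

## II. Invariant Measure on $\mathbb Q_p$ and Levels of the Edges

We normalize the Haar measure so that $p^n\mathbb Z_p$ has volume $p^{-n}$. On a finite connected graph with a root $o$, put $\phi_o=0$ and
$$H=\sum_{xy}|\phi_x-\phi_y|_p^2,\qquad Z=\int e^{-\beta H}\prod_{x\ne o}d\phi_x. \tag{1}$$
The graph with one edge gives $Z_p(\beta)$. Define
$$w_n=e^{-\beta p^{-2n}}-e^{-\beta p^{-2(n-1)}}>0,\qquad\text{so that}\qquad e^{-\beta|x|_p^2}=\sum_{n\in\mathbb Z}w_n\mathbf 1[v(x)\ge n].$$
Expanding in this way gives each edge $e$ a *level* $n_e\in\mathbb Z$. This is a nested form of the Edwards–Sokal coupling [11]. A two-layer analogue is used for the Ashkin–Teller model [12], and the conditional laws of $\phi$ are Gaussian in the sense of Evans [13].

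Let $\omega_j=\{e:n_e>j\}$. Given the levels, the digit $a_j(\phi_x)$ is constant on each cluster of $\omega_j$. It vanishes on the cluster of the root, and all its other values are independent and uniform.

Let $W(n)$ be the maximum of $\sum_{e\in T}n_e$ over spanning trees $T$. By the ultrametric inequality, the constraints on a maximizing tree imply all the others. The law of the levels is therefore
$$P(n)=Z^{-1}p^{-W(n)}\prod_ew_{n_e}. \tag{2}$$
We use three properties of (2). The inequalities of Holley and FKG [14, Ch. 2] extend to integer-valued levels by truncation.

**(P1) Comparison.** Let $r_e$ be the largest $r$ such that the ends of $e$ are joined, avoiding $e$, by edges of level at least $r$. Given the other levels, $n_e$ has law proportional to
$$w_n\,p^{-\max(n,r_e)}. \tag{3}$$
For $r_e=+\infty$ this means $w_n$. The law (3) increases stochastically with $r_e$. By Holley's criterion, $P$ lies between the product measures with marginals $w_np^{-n}/Z_p(\beta)$ and $w_n$. This gives all the uniform integrability needed below. Also, given the levels outside a subgraph, the law inside lies between its *free* law and its *wired* law, in which the boundary vertices are identified.

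**(P2) Positive association.** Up to a constant, $W$ is the sum over $j$ of the ranks $\operatorname{rk}\omega_j$, where the rank is the number of vertices minus the number of clusters. Rank is submodular, so $P$ satisfies the FKG lattice condition. By the four functions theorem, so does the law of $\omega_0$.

**(P3) Dependence on $\beta$.** Let $t_n$ be the mean of $t$ under the weight $e^{-\beta t}dt$ on $[p^{-2n},p^{-2(n-1)}]$. It decreases strictly with $n$ and with $\beta$, and $\partial_\beta\ln w_n=1/\beta-t_n$. Writing $\mathbf E$ for expectation under $P$, we get
$$\langle H\rangle=\sum_e(\mathbf E\,t_{n_e}-1/\beta),\qquad \partial_\beta\mathbf EF=-\sum_e\operatorname{Cov}(F,t_{n_e}). \tag{4}$$
In particular $P$ increases with $\beta$.

## III. A Model on the $d$-dimensional Lattice

Fix $d\ge2$. Consider (1) on the box $\Lambda_L=\{-L,\dots,L\}^d$, with $N$ sites and $\phi=0$ on $\partial\Lambda_L=\Lambda_L\setminus\Lambda_{L-1}$. Put $\sigma_x=e^{2\pi ia_0(\phi_x)/p}$, and define
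$$m_j(\beta)=\lim_L\langle e^{2\pi ia_j(\phi_0)/p}\rangle,\qquad G(x)=\lim_L\langle\sigma_0\bar\sigma_x\rangle,\qquad E(\beta)=\lim_L\langle H\rangle/N.$$
The limits exist by Section IV A. We write $m=m_0$. The susceptibility is $\chi=\sum_xG(x)$, and the correlation length is given by $\xi^{-1}=-\lim_kk^{-1}\ln G(ke_1)$.

The substitution $\phi\to p\phi$ shifts the digits and multiplies $H$ by $p^{-2}$. Hence
$$m_j(\beta)=m(p^{-2j}\beta),\qquad E(p^2\beta)=p^{-2}E(\beta). \tag{5}$$
Every statement about the digit $a_0$ at $\beta_c$ thus repeats for $a_j$ at $\beta_j=p^{2j}\beta_c$.

**Theorem 1.** *For every prime $p$ and every $d\ge2$ there is $\beta_c\in(0,\infty)$ with the following properties. For $\beta<\beta_c$, $m(\beta)=0$ and $G$ decays exponentially. For $\beta>\beta_c$, $m(\beta)>0$, and $m(\beta)\ge c(\beta-\beta_c)$ near $\beta_c$ for some $c>0$. Consequently, for $\beta_j<\beta<\beta_{j+1}$, exactly the digits $a_i$ with $i\le j$ are ordered.*

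**Theorem 2.** *Fix $d\ge2$ and let $D=d2^{d-1}$. For large $p$ the transitions are of first order. More precisely, as $p\to\infty$,*
$$\beta_c=\frac{\ln p}{d(1-p^{-2})}+O(p^{-1/D}),\qquad m(\beta_c+)=1-O(p^{-1/D}),$$
$$E(\beta_c-)-E(\beta_c+)\ge d-O(1/\ln p).$$

The leading term of $\beta_c$ is the crossover value of [1] divided by $d$.

**Theorem 3.** *For $p=2$ and $d=2$ the transitions are of second order. We have $0.88<\beta_c\le1.06$, and $E$ is continuous at $\beta_c$. As $\beta\uparrow\beta_c$, we have $\xi\to\infty$ and*
$$\chi(\beta)\ge c\,\sqrt{\ln\frac1{\beta_c-\beta}}\qquad\text{for some }c>0.$$

## IV. Analytical Properties of the Model

### A. Thermodynamic limit

Let $P_L^0$ and $P_L^1$ be the free and wired laws on $\Lambda_L$. By (P1) they converge monotonically to translation invariant laws $P^0\le P^1$. For local increasing events, (P2) bounds $P^1$ of an intersection from below by the product. For distant events, (P1) bounds it from above by a product of wired probabilities. So $P^1$ is mixing, and hence ergodic.

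Let $\leftrightarrow$ denote connection in $\omega_0$. Section II gives
$$m=P^1(0\leftrightarrow\infty),\qquad G(x)=\lim_LP_L^1(0\leftrightarrow x),\qquad E=d(\mathbf E^1t_{n_e}-1/\beta).$$
The limit defining $G$ is monotone, and $E$ is non-increasing. We call $\beta$ *regular* if $E$ is continuous there. All but countably many $\beta$ are regular.

**Lemma 1.** *If $\beta$ is regular, then $P^0=P^1$.*

*Proof.* A wired spanning tree becomes a free one when we add a spanning tree of $\partial\Lambda_L$. Conversely, root a free spanning tree on the boundary and delete the parent edge of every other boundary vertex; this gives a wired one. So the two functions $W$ differ by at most $\sum|n_e|$, summed over the edges meeting $\partial\Lambda_L$.

Jensen's inequality, used in both directions, gives $\ln(Z^1/Z^0)=O(L^{d-1})$. Integrating (4), we find that the energy $E^0\ge E$ of the free boxes equals $E$ almost everywhere. By monotonicity they agree at regular $\beta$. Since $t_n$ is strictly monotone, the ordered laws $P^0\le P^1$ then have the same one-edge marginals, and so coincide. ∎

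By (P1), at regular $\beta$ every boundary condition gives the limit $P^1$ and the energy $E$.

### B. Proof of Theorem 1

By (P1), $\omega_0$ lies between two Bernoulli percolations. The upper one has density $1-e^{-\beta}$. In the lower one, an edge is absent with probability at most $\sum_{i\ge0}p^ie^{-\beta p^{2i}}/Z_p(\beta)$. This tends to zero as $\beta\to\infty$, because $Z_p(\beta)\ge c\beta^{-1/2}$. Hence $m=0$ for small $\beta$ and $m>0$ for large $\beta$.

We now follow Duminil-Copin, Raoufi and Tassion [15]. Let $B_k(x)$ be the ball of radius $k$ for the graph distance. Put
$$\mathcal A_k=\{0\leftrightarrow\partial B_k(0)\},\qquad \pi_k=P^1_{2k}(\mathcal A_k),\qquad S_k=\sum_{i<k}\pi_i .$$
Then $\pi_k\to m$. Lemma 3.2 of [15] applies to positive laws $\mu$ satisfying the FKG lattice condition, and states that
$$\sum_e\operatorname{Cov}(\mathbf 1_{\mathcal A_k},\mathbf 1_{e\in\omega_0})\ge\frac{k\,\mu(\mathcal A_k)(1-\mu(\mathcal A_k))}{4\max_{x\in B_k(0)}\sum_{i<k}\mu(x\leftrightarrow\partial B_i(x))}.$$
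Take $\mu=P^1_{2k}$. The inner sum is at most twice its part with $i\le k/2$, and hence at most $2S_k$ by (P1). Also $1-\pi_k\ge e^{-2d\beta}$.

The function $n\mapsto-t_n-(t_0-t_1)\mathbf 1[n\ge1]$ is non-decreasing. Therefore (P2) and (4) give
$$\pi_k'\ge c\,k\,\pi_k/S_k$$
on any compact interval of positive $\beta$. By Lemma 3.1 of [15], this inequality implies that there is a threshold $\beta_c$ below which $\pi_k$ decays exponentially and above which $\lim\pi_k\ge c(\beta-\beta_c)$. Finally, $G(x)\le\pi_{|x|_1}$. ∎

### C. Proof of Theorem 2

We use the method of [6], applied to edge variables as in [8]. Constants depend only on $d$.

**Chessboard estimate.** Consider a torus of even side $L$ with $N=L^d$ sites. The law (2) does not depend on the root, so we may put the root on a given reflection plane through sites. Given the fields and levels on the planes, the two halves are independent mirror images. Thus (2) is reflection positive.

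A *pattern* $\ell$ assigns levels to the $D$ edges of the unit cube, and is carried to other cubes by reflections. The chessboard estimate [16] bounds the probability that distinct cubes carry patterns $\ell_1,\dots,\ell_k$ by
$$\prod_iP(\text{all cubes carry }\ell_i)^{1/N}.$$
Let $z(\ell)$ be the upper limit of such a factor as $L\to\infty$. Put
$$g(k)=-k\ln p-d\beta p^{-2k},\qquad g^*=\max_{k\in\mathbb Z}g(k).$$
Restricting $\phi$ to $p^k\mathbb Z_p$ gives $\liminf N^{-1}\ln Z\ge g^*$.

Suppose that all cubes carry $\ell$, and let $\min\ell\le j<\max\ell$. Let $\rho_j\in(0,1)$ be the fraction of edges of the cube that lie in $\omega_j$, and $\iota_j$ the fraction of its vertices that are isolated in $\omega_j$. A cluster containing an edge contains a whole line of the torus, so $\operatorname{rk}\omega_j\ge N(1-\iota_j-1/L)$.

We also have $D(1-\rho_j)\ge D\iota_j+1$. This is clear if $\iota_j=0$. Otherwise, count the edges meeting the isolated vertices, and note that at least two of them leave that set. Consequently
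$$\frac WN\ge\frac1D\sum_e\ell_e+\frac{\max\ell-\min\ell}D-o(1).$$
Since $w_n\le e^{-\beta p^{-2n}}$, we obtain
$$z(\ell)\le p^{-(\max\ell-\min\ell)/D}\prod_{e}e^{(g(\ell_e)-g^*)/D}. \tag{6}$$

Let $\beta_*=\ln p/(d(1-p^{-2}))$. The increments
$$g(k+1)-g(k)=(p^{-2k}\beta/\beta_*-1)\ln p \tag{7}$$
decrease with $k$, and at most one has modulus below $\frac12\ln p$. Hence, for large $p$,
$$\sum_ke^{(g(k)-g^*)/D}\le\frac2{1-p^{-1/(2D)}}\le4 .$$
Summing (6) over non-constant patterns gives at most $\delta=4^Dp^{-1/D}$, uniformly in $\beta$.

**Peierls argument.** Let $\beta$ be regular, so that these estimates hold for $P^1$. Call a cube *open* if all its edges are in $\omega_0$, *closed* if none is, and *mixed* otherwise. Any $k$ given cubes are all mixed with probability at most $\delta^k$. Open and closed cubes cannot share a face, so a face-connected cluster of either kind is bordered by mixed cubes.

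The part of this border lying in one component of the complement is $*$-connected, that is, connected when diagonal neighbors are allowed [17]. There are at most $C^k$ such sets of size $k$ through or around a given cube. For large $p$ this has two consequences.

1. With probability at least $1-C\delta$, a given cube lies in an infinite cluster of open cubes or of closed cubes.
2. Almost surely, an infinite cluster of closed cubes does not coexist with an infinite path of $\omega_0$. Indeed, the cubes along the path form an infinite face-connected set. The border separating it from the closed cluster would be an infinite $*$-connected set of mixed cubes.

If $\beta>\beta_c$, ergodicity and (2) exclude infinite closed clusters. Then a given cube is open, and connected to infinity, with probability at least $1-C\delta$. This proves the claim about $m$. If $\beta<\beta_c$, there is no infinite open cluster, so a given cube is closed with probability at least $1-C\delta$.

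**Latent heat.** The probability of $\{n_e\ge1\}$ therefore jumps at $\beta_c$ by at least $1-2C\delta$. The function $t_n+(t_0-t_1)\mathbf 1[n\ge1]$ is non-increasing in $n$, so (P3) gives
$$E(\beta_c-)-E(\beta_c+)\ge d(t_0-t_1)(1-2C\delta).$$
Here $t_0\ge1$ and $t_1\le p^{-2}+1/\beta_c$. It remains to locate $\beta_c$.

Suppose that $\beta_c<\beta<\beta_*$ with $\beta$ regular. A cube then has a constant level $k\ge1$ with probability $1-O(\delta)$. By (6) and (7), this probability is at most
$$\sum_{k\ge1}e^{g(k)-g(0)}\le\frac{e^{-d(1-p^{-2})(\beta_*-\beta)}}{1-p^{-1/2}}.$$
Thus $\beta_*-\beta=O(\delta)$. If $\beta_*<\beta<\beta_c$, the same argument with $\sum_{k\le0}e^{g(k)-g(1)}$ gives $\beta-\beta_*=O(\delta)$. ∎

## V. Analytical Properties for $p=2$

From now on $p=d=2$, so $\sigma_x=\pm1$. We integrate out the other digits, prove a Lee–Yang theorem for $\sigma$, and deduce Theorem 3 from it.

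### A. Location of the transition

Define
$$A=\sum_{j\ge1}2^{-j}e^{-\beta4^{-j}}=e^{-\beta}+\sum_{n\ge1}2^{1-n}w_n,\qquad B=\sum_{i\ge1}2^{i-1}e^{-\beta4^i}.$$
Then
$$1-A\le\tfrac12(1-e^{-\beta/4})+\beta/56. \tag{8}$$
By (3), the conditional odds of $e\in\omega_0$ lie between
$$v_-=\frac{A-e^{-\beta}}{e^{-\beta}+B}\qquad\text{and}\qquad v_+=e^\beta-1$$
if $r_e\ge1$. They lie between $v_-/2$ and $v_+/2$ if $r_e\le0$. So $\omega_0$ lies between the random-cluster models with cluster weight 2 and edge odds $v_\pm$. The critical odds of that model are $\sqrt2$ [14,18].

It follows that $\beta_c\ge\ln(1+\sqrt2)>0.88$. At $\beta=1.06$, (8) gives $A>0.8646$, and we have $e^{-\beta}<0.3465$ and $B<0.0145$. Thus $v_->1.43$ there, and $\beta_c\le1.06$.

Put $b=e^{-\beta_c}/A(\beta_c)$. At $\beta_c$ we have
$$\frac13<b<0.469,\qquad \frac BA<0.0335,\qquad \frac{1/A-1}{1-b}=\frac{1-A}{A-e^{-\beta}}<0.262. \tag{9}$$
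Indeed, $b\ge e^{-1.06}$. The ratios $e^{-\beta}/A$ and $B/A$ decrease with $\beta$, so we may evaluate them at $0.88$, where $A>0.8855$, $e^{-\beta}<0.4148$ and $B<0.02961$. The last ratio in (9) increases with $\beta$, because $(1-e^{-c\beta})/(1-e^{-\beta})$ does for $0<c<1$. We evaluate it at $1.06$.

### B. A criterion for the Lee–Yang property

Consider Ising spins on a finite graph. An edge has weight $b_e\in[0,1]$ when its spins differ, and weight 1 otherwise. A *polymer* $\gamma$ consists of the following data.

- A subtree $T_\gamma$ with vertex set $V_\gamma$, such that $b_e<1$ on $T_\gamma$.
- A set $E_\gamma$ of edges with both ends in $V_\gamma$. The polymer either *glues* them, replacing $b_e$ by 0, or *cuts* them, replacing $b_e$ by 1. The new weights are denoted $b_e^\gamma$.
- A factor $a_\gamma$, or a factor $ia_\gamma\sigma_g$ with $g\in V_\gamma$, where $a_\gamma$ is real.

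We are also given a symmetric relation of compatibility. Polymers with disjoint vertex sets must be compatible. Compatible polymers must have disjoint sets $E_\gamma$, and neither may cut an edge of the other's tree.

For a finite set $\mathcal P$ of polymers, let $Z_{\mathcal P}(z)$ be the sum over spins and over pairwise compatible subfamilies of $\mathcal P$. Each term is the product of the polymer factors, the modified edge weights, and $\prod_{\sigma_x=-1}z_x$.

**Lemma 2.** *Let $\lambda\ge1$ and*
$$\mu_\gamma=|a_\gamma|\lambda^{|V_\gamma|}\prod_{e\in T_\gamma}\frac{1+b_e^\gamma}{1-b_e}.$$
*Suppose that all $\mu_\gamma<1$, and that $\prod_{\gamma:x\in V_\gamma}\frac{1+\mu_\gamma}{1-\mu_\gamma}\le\lambda$ for every vertex $x$. Then $Z_{\mathcal P}(z)\ne0$ whenever all $|z_x|<1$.*

The proof combines Dobrushin's induction on polymers [19] with the reflection argument behind the Lee–Yang theorem [20,21].

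*Proof.* We use induction on $|\mathcal P|$, for all edge weights at once, and prove in addition that
$$|Z_{\mathcal P}/Z_{\mathcal P\setminus\gamma}-1|\le\mu_\gamma\qquad\text{if }z_x=0\text{ for some }x\in V_\gamma. \tag{10}$$
For empty $\mathcal P$ the lemma is the Lee–Yang theorem [20].

Let $\mathcal P'$ consist of the other polymers compatible with $\gamma$. Then
$$|Z_{\mathcal P}-Z_{\mathcal P\setminus\gamma}|=|a_\gamma Z'|,$$
where $Z'$ is the partition function of $\mathcal P'$ with weights $b^\gamma$, and with $z_g$ replaced by $-z_g$ if the factor $\sigma_g$ is present. The systems $Z_{\mathcal P\setminus\gamma}$ and $Z'$ both satisfy the hypotheses, with fewer polymers.

List the vertices of $T_\gamma$ as $x_0=x,x_1,\dots$, each $x_i$ being joined to an earlier one by a tree edge $e_i$. In both systems we remove the polymers containing $x_0$, then set $z_{x_1}=0$, then remove the polymers containing $x_1$, and so on.

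By (10), the modulus before removing $\gamma'$ is between $1-\mu_{\gamma'}$ and $1+\mu_{\gamma'}$ times the modulus afterwards.

When we reach $x_i$, the other end of $e_i$ has spin $+1$ and lies in no remaining polymer. If $\tilde b$ is the current weight of $e_i$, the partition function has the form $X+\tilde bz_{x_i}Y$. Here $X+z_{x_i}Y$ is the partition function with that weight replaced by 1. It has no zeros for $|z_{x_i}|<1$ by induction, so $|Y|\le|X|$. Thus the modulus before setting $z_{x_i}=0$ is between $1-\tilde b$ and $1+\tilde b$ times the modulus afterwards.

The two procedures end at the same quantity, since all spins in $V_\gamma$ are then $+1$ and only polymers disjoint from $V_\gamma$ remain. Comparing them gives $|a_\gamma Z'|\le\mu_\gamma|Z_{\mathcal P\setminus\gamma}|$, which is (10).

Now write $Z_{\mathcal P}=X+z_xY$ with $x\in V_\gamma$. By (10), $X$ has no zeros in the open polydisc. Flipping all spins conjugates the weights, so
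$$Y(z)=\Big(\prod_{y\ne x}z_y\Big)\overline{X(1/\bar z)}.$$
For $r<1$, form the same reflection of $X(rz)$. It has the same modulus as $X(rz)$ when all $|z_y|=1$. By the maximum principle its modulus is at most $|X(rz)|$ inside. Letting $r\uparrow1$ gives $|Y|\le|X|$, and hence $Z_{\mathcal P}\ne0$. ∎

### C. A bound on flows

Let $\Xi=\bigoplus_{i\ge1}\mathbb Z/2\mathbb Z$. Given $y_1\ge y_2\ge\dots\ge0$, assign the weight $y_i$ to each of the $2^{i-1}$ elements whose last non-zero coordinate is the $i$th. Assign the weight $y_0=1$ to zero. A *flow* on a finite subgraph of $\mathbb Z^2$ is a map from its edges to $\Xi$ whose sum at every vertex is zero. Its weight is the product over the edges.

**Lemma 3.** *Let $(R,\delta)$ be $(0.286,\,0.023)$ or $(0.308,\,0.038)$. If $\sum_{i\ge1}2^{i-1}y_i\le R$, then the flows whose support is connected and contains a given edge have total weight at most $\delta$.*

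*Proof.* Divide all $y_i$, $i\ge1$, by $1-2\delta$. Their total is then at most $\theta=3/10$ or $\theta=1/3$, respectively. Let $Y(\Lambda)$ be the total weight of flows on a subgraph $\Lambda$.

We regard $\Xi$ as the character group of $2\mathbb Z_2$ with digitwise addition. By Fourier inversion, $Y(\Lambda)$ is the partition function of uniform spins $\eta_x\in2\mathbb Z_2$ with edge weight
$$\sum_{n\ge1}2^{n-1}(y_{n-1}-y_n)\mathbf 1[v(\eta_x-\eta_y)\ge n].$$
The coefficients are non-negative, so Section II applies to this system. The first coefficient is at least $1-\theta$, and their sum is at most $1+\theta$. By (3), the conditional odds of $e\in\omega_1$ are at most $2\theta/(1-\theta)$. They are at most half of this if the ends of $e$ are not otherwise joined in $\omega_1$. So $\omega_1$ is dominated by the random-cluster representation of the Ising model with $\tanh J=\theta$.

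On $\Lambda\setminus e$, the mean of a non-trivial character of the gradient across $e$ is the probability that the ends of $e$ are joined in some $\omega_i\subset\omega_1$. It is therefore at most $g$, the Ising correlation between those ends on $\mathbb Z^2\setminus e$. Hence $Y(\Lambda)\le(1+\theta g)Y(\Lambda\setminus e)$. A random flow thus uses $e$ with probability at most
$$\frac{\theta g}{1+\theta g}=\frac{\theta(u-\theta)}{1-\theta^2}, \tag{11}$$
where $u=(\theta+g)/(1+\theta g)$ is the nearest-neighbor Ising correlation on $\mathbb Z^2$.

Put $\kappa=1-2\tanh^22J$. Onsager's formula [18], written with the arithmetic–geometric mean, gives
$$u=\frac{\coth2J}2\Big(1-\frac\kappa{\operatorname{AGM}(1,\kappa)}\Big)\le\frac{\coth2J}2\Big(1-\frac{4\kappa}{(1+\sqrt\kappa)^2}\Big).$$
So $u<0.3681$ for $\theta=3/10$, and $u<0.4342$ for $\theta=1/3$. In both cases (11) is less than $\delta$.

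A flow that meets a vertex uses at least two of its four edges. Deleting a vertex from any $\Lambda$ therefore multiplies $Y$ by at least $1-2\delta$. A non-zero connected flow $\gamma$ has no more vertices than edges. Its probability of being a component of the random flow is its rescaled weight times $Y(\Lambda\setminus V_\gamma)/Y(\Lambda)$, and this is at least its original weight. Summing over the $\gamma$ containing $e$ proves the lemma. ∎

### D. A region without zeros

On $\Lambda_L$ we now impose only the condition $\phi_x\in\mathbb Z_2$ for $x\in\partial\Lambda_L$. In Section II, this amounts to joining the boundary to a root by extra edges whose level is fixed at 0. Properties (P1)–(P3) remain valid. Define
$$Z^*(\beta,z)=\int e^{-\beta H}\prod_{\sigma_x=-1}z_x\,d\phi .$$

**Lemma 4.** *There are $\epsilon_0,K>0$, independent of $L$, such that $Z^*(\beta,z)\ne0$ for complex $\beta$ and $z$ with*
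$$|\beta-\beta_c|<\epsilon_0,\qquad \max_x|z_x|<1-K|\operatorname{Im}\beta|.$$

*Proof.* **Expansion.** Split $\phi_x$ into its digits $\tau_x\in\Xi$ of negative index, its digit $a_0$, and the remainder $\eta_x\in2\mathbb Z_2$. Divide each edge weight by $C=e^{-\beta}/b$, which equals $A$ at $\beta_c$.

If $\tau_x\ne\tau_y$, the edge weight is the weight of $\tau_x-\tau_y\in\Xi$ for the sequence $y_i'=e^{-\beta4^i}/C$. If $\tau_x=\tau_y$, Fourier expansion in $\eta$ gives
$$b^{\mathbf 1[\sigma_x\ne\sigma_y]}+\mathbf 1[\sigma_x=\sigma_y]\Big(\frac AC-1+\sum_{0\ne\zeta\in\Xi}y_\zeta\,\zeta(\eta_x)\zeta(\eta_y)\Big),$$
where $y_\zeta$ is the weight of $\zeta$ for the sequence $y_i=C^{-1}\sum_{n>i}2^{1-n}w_n$. At $\beta_c$ the totals of these two sequences, in the sense of Lemma 3, are $B/A$ and $1/A-1$.

Integration over $\eta$ forces the characters $\zeta$ to form a flow. Since $\tau=0$ on the boundary, the gradients of $\tau$ are exactly the flows on the dual grid, whose vertices are the plaquettes. Up to a non-zero factor, $Z^*$ is therefore a sum as in Section V B with $b_e=b$ and three kinds of polymers.

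- *Loops* are the connected supports of non-zero flows on $\Lambda_L$. They glue their edges.
- *Contours* are the connected supports of non-zero flows on the dual grid, regarded as sets of edges of $\Lambda_L$. They cut their edges.
- *Single edges* are glued, with coefficient $A/C-1$.

The coefficient of a loop or contour is the total weight of the flows with that support. Two polymers are compatible when their edge sets are disjoint, except that two loops may not share a vertex and two contours may not visit the same plaquette. The set $V_\gamma$ consists of the ends of the edges of $\gamma$. A contour visiting a plaquette covers at least three of its corners, so polymers with disjoint vertex sets are compatible.

Let $\bar a_\gamma$ be the supremum of the modulus of the coefficient on $|\beta-\beta_c|<2\epsilon_0$. On this disc, as $\epsilon_0\to0$, we have uniformly in $i$
$$|y_i|\le(1+o(1))\,y_i(\beta_c),\qquad |y_i'|\le(1+o(1))\,e^{-(\beta_c-2\epsilon_0)4^i}/A(\beta_c).$$
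The first bound follows from $w_n=\int\beta e^{-\beta t}dt$, where the integral is over a subinterval of $[0,1]$ for $n\ge1$. For small $\epsilon_0$, these decreasing majorants still satisfy the strict inequalities (9). We take $\lambda=1.09$ and estimate the numbers $\bar\mu_\gamma$ formed with $\bar a_\gamma$.

**Loops.** Choose any spanning tree of the loop. Since $|V_\gamma|\le|E_\gamma|$,
$$\bar\mu_\gamma\le(1-b)\,\bar a_\gamma\Big(\frac\lambda{1-b}\Big)^{|E_\gamma|}.$$
We have $1.09\times0.262<0.286$, and a loop through $x$ uses at least two of its four edges. By Lemma 3, the loops through $x$ contribute at most $\frac23\cdot2\cdot0.023<0.0307$.

**Contours.** In $\bar\mu_\gamma$, adding a vertex to the tree through an uncut edge costs a factor $\lambda(1+b)/(1-b)<c_1=3.02$. Adding it through a cut edge costs $2\lambda/(1-b)<c_2=4.11$.

Call two edges of a contour linked if they are perpendicular sides of a plaquette, or if they are opposite sides of a plaquette whose other two sides are not in the contour. These links connect the contour. The contour contains a dual cycle, which has at least four corners. So we can choose a spanning tree of links that includes three perpendicular links.

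We build $T_\gamma$ by following this tree of links. The first edge costs at most $\lambda c_2$. A perpendicular link adds at most one vertex, at cost at most $c_2<c_1^2$. An opposite link adds at most two vertices through uncut sides, at cost at most $c_1^2$. Therefore
$$\bar\mu_\gamma\le\lambda(c_2/c_1^2)^4\,\bar a_\gamma c_1^{2|E_\gamma|}\le0.045\,\bar a_\gamma c_1^{2|E_\gamma|}.$$
The tree uses only sides of plaquettes visited by the contour, so no compatible contour cuts it. Since $0.0335\,c_1^2<0.308$, Lemma 3 bounds the contribution of contours containing $x$ by $4\cdot0.038\cdot0.045<0.0069$.

**Conclusion.** For small $\epsilon_0$, the single edges at $x$ contribute less than $0.001$. Thus $\sum_{\gamma:x\in V_\gamma}\bar\mu_\gamma<0.039$.

To allow complex coefficients $a$, attach to each vertex $x$ a new vertex $x'$ by an edge of weight $r<1$. Replace each polymer by two mutually incompatible copies. The first has the factor $\operatorname{Re}a$. The second has one edge $xx'$ added to its tree, and has the factor $i\sigma_{x'}\operatorname{Im}a$.

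The coefficients are real for real $\beta$, so Cauchy's estimate gives $|\operatorname{Im}a|\le\bar a|\operatorname{Im}\beta|/\epsilon_0$ on $|\beta-\beta_c|<\epsilon_0$. The second copies therefore add at most
$$0.039\,\frac{|\operatorname{Im}\beta|}{\epsilon_0}\,\frac{2\lambda}{1-r}.$$
This is below $0.001$ if $1-r\ge K|\operatorname{Im}\beta|$ with $K=100/\epsilon_0$.

Now $\sum\mu_\gamma\le0.04$ at every vertex, and so
$$\prod\frac{1+\mu_\gamma}{1-\mu_\gamma}\le\frac{1.04}{0.96}<\lambda .$$
Lemma 2 applies. Setting all $z_{x'}=0$ gives $Z^*(\beta,rz)\ne0$ whenever all $|z_x|<1$. ∎

### E. Proof of Theorem 3

We keep the boundary condition of Section V D, and put $M=\sum_x\sigma_x$. For real $\beta$ and $h$,
$$\langle e^{hM}\rangle_\beta=\mathbf E\prod_{\mathcal C}\cosh(h|\mathcal C|), \tag{12}$$
where the product is over the clusters of $\omega_0$. The product is an increasing function of $\omega_0$, so (12) increases with $\beta$.

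**Absence of latent heat.** Let
$$f_L(\beta,h)=\frac1N\ln\frac{\int e^{-\beta H+hM}d\phi}{\int e^{-\beta_cH}d\phi}.$$
For real arguments near $(\beta_c,0)$, these functions are convex and uniformly Lipschitz. By Lemma 4 they extend holomorphically to the convex domain
$$|\beta-\beta_c|<\epsilon_0,\qquad K|\operatorname{Im}\beta|<1-e^{-2\operatorname{Re}h}.$$
There they satisfy $\operatorname{Re}f_L(\beta,h)\le f_L(\operatorname{Re}\beta,\operatorname{Re}h)$, so they form a normal family. Let $f$ be a subsequential limit. It has the same properties, and $\partial_\beta f(\beta,0)=-E(\beta)$ at regular $\beta$.

For real $(u,s)$, consider the directional derivative
$$S(u,s)=\lim_{t\downarrow0}f(\beta_c+tu,ts)/t .$$
It is convex and positively homogeneous, hence continuous and subadditive. On each compact subset of the cone $K|\operatorname{Im}u|<2\operatorname{Re}s$, the quotients are holomorphic for small $t$, and their real parts are uniformly bounded above. By normality, $S$ is real analytic on the half-plane $s>0$.

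For $u,s\ge0$, the monotonicity of (12) gives $S(u,s)\ge S(u,0)+S(0,s)$, and subadditivity gives the reverse inequality. So $S$ is linear on this quadrant. By analyticity it is linear on the whole half-plane $s>0$.

Letting $s\downarrow0$, we find $S(-1,0)=-S(1,0)$. This says that $E(\beta_c-)=E(\beta_c+)$. Since $E$ is monotone, it is continuous at $\beta_c$.

**Motion of the zeros.** For uniform $z$, the polynomial $Z^*(\beta,z)$ has degree $N$ and is invariant under reversing its coefficients. By Lemma 4, for real $\beta$ its zeros are $e^{i\vartheta_j(\beta)}$, with $0<\vartheta_1\le\dots\le\vartheta_N<2\pi$.

These functions are continuous. Outside a discrete set of $\beta$ they extend locally holomorphically, and Lemma 4 with the same symmetry gives $|\operatorname{Im}\vartheta_j|\le-\ln(1-K|\operatorname{Im}\beta|)$. Hence $|\vartheta_j'|\le K$. The numbers $s_j=\sin(\vartheta_j/2)$ are therefore Lipschitz in $\beta$ with constant $K/2$, and
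$$\ln\langle e^{hM}\rangle=\frac12\sum_j\ln\Big(1+\frac{\sinh^2h}{s_j^2}\Big). \tag{13}$$

**Divergence of $\chi$.** Fix $\beta=\beta_c-\varepsilon$ with $0<\varepsilon<\epsilon_0$, and write $\chi=\chi(\beta)$. Let $\nu$ be a subsequential weak limit of the empirical distributions of the $s_j(\beta)$. We first show that
$$\int s^{-2}\,d\nu\le\chi. \tag{14}$$

Let $M'$ be the sum of the spins at distance at least $\sqrt L$ from the boundary. Comparison with wired boxes around these sites, together with the exponential decay of $\pi_k$, gives $\langle M'^2\rangle\le N(\chi+o(1))$.

By Hurwitz's theorem, the Lee–Yang property persists when the remaining $z_x$ tend to 1. So a formula like (13) holds for $M'$. As in [22], it implies
$$\ln\langle e^{hM'}\rangle\le\tfrac12\langle M'^2\rangle\sinh^2h .$$
Since $|M-M'|=o(N)$, we obtain $\int\ln(1+s^{-2}\sinh^2h)\,d\nu\le\chi\sinh^2h$. Letting $h\downarrow0$ proves (14).

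Next let $\beta'=\beta_c+t$ be regular, with $\varepsilon\le t<\epsilon_0$. Apply Jensen's inequality to (12), and use $k^{-1}\ln\cosh(hk)\uparrow h$ as $k\to\infty$. By Lemma 1 and Theorem 1, for $h>0$,
$$\liminf_LN^{-1}\ln\langle e^{hM}\rangle_{\beta'}\ge h\,m(\beta')\ge hct .$$
By convexity in $h$, the $h$-derivative of (13) at $\beta'$ is at least $N(ct-o(1))$. For $0<h\le1$ this derivative is at most $\sum_j2h/(h^2+s_j(\beta')^2)$.

We have $|s_j(\beta')-s_j(\beta)|\le Kt$. Separating the terms with $s_j(\beta)\le2Kt$ and using (14), we get
$$ct\le\frac2h\,\nu[0,2Kt]+8h\chi .$$
Choose $h=ct/(16\chi)$, which is at most 1 because $ct\le m(\beta')\le1\le\chi$. Then $\nu[0,2Kt]\ge c^2t^2/(64\chi)$. Substituting this in (14) gives
$$\chi\ge2\int_{2K\varepsilon}^{2K\epsilon_0}\frac{\nu[0,s]}{s^3}\,ds\ge\frac{c^2}{128K^2\chi}\ln\frac{\epsilon_0}\varepsilon ,$$
which is the stated bound.

**Divergence of $\xi$.** For $\beta<\beta_c$ we have $G(x)=P^1(0\leftrightarrow x)$. By (P2), $G(ke_1)$ is supermultiplicative, so $\xi$ exists and $G(ke_1)\le e^{-k/\xi}$. Reflection symmetry and (P2) give $G(x)^2\le G(2|x|_\infty e_1)$. Hence $G(x)\le e^{-|x|_\infty/\xi}$ and $\chi\le C(1+\xi)^2$. Therefore $\xi\to\infty$. ∎

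## VI. Summary and Discussions

The Hamiltonian of [1], placed on the edges of $\mathbb Z^d$ with $d\ge2$, has infinitely many true phase transitions for every prime. They form a geometric sequence, and one more digit of the field orders at each of them. Their order depends on the prime. For large $p$ there is a latent heat, as the single-particle calculation suggested. For $p=2$ on the square lattice the energy is continuous and the correlation length diverges, which answers affirmatively the question in [1] about a second order transition.

Several points remain open. We have not constructed a continuum limit, although Theorem 3 supplies the diverging length that it requires. For $p=d=2$ we have not proved that $m(\beta_c)=0$, and the lower bound on $\chi$ is presumably far from sharp; we expect Ising exponents. We have not determined the order of the transitions for intermediate primes, or for $p=2$ when $d\ge3$. Nor have we excluded further singularities of the energy between consecutive $\beta_j$.
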